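\documentclass[a4paper,12pt]{article}
\usepackage[scale=0.7275,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\arraystretch}{1.3}

\title{Stable partitions for proportional generalized claims problems:
short proofs and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents with claims form coalitions. A coalition with at least $\theta$ members divides a fixed fraction of its total claim, and a smaller one gets nothing. Gallo and Klaus (2024) show that well-behaved rules admit a stable partition into coalitions of size $\theta$ and one remainder. They also propose algorithms for the constrained equal awards (CEA) and constrained equal losses (CEL) rules. We give one elementary test that proves, in a few lines each, their existence theorem, their CEL theorem, and their CEA theorem for $\theta=2$. Their CEA theorem for $\theta\geq 3$ is false as stated: the algorithm can return an unstable partition. We correct the algorithm by changing one parameter, and the same test proves stability for every $\theta$.\smallskip

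\noindent\textbf{Keywords:} claims problems, coalition formation, top coalitions, stable partitions.\smallskip

\noindent\textbf{JEL codes:} C71, C78, D63, D71.
\end{abstract}

\section{Introduction}

When only groups of a certain size are funded, agents need partners, and the rule that divides a group's funds decides which partners they want. A partner who takes out more than she brings in must be subsidized by the others. Each group would therefore like to reach the required size with the cheapest members available. We show that this observation is enough to construct \emph{stable} partitions, those from which no group can break away to the benefit of all its members.\smallskip

\citet{GI} prove that stable partitions exist when coalitions ration their endowments by a continuous, resource monotonic, and consistent rule. \citet{GK}, henceforth GK, study the case in which coalitions of size at least $\theta$ receive a fraction $\alpha$ of their claims and smaller coalitions receive nothing.\footnote{Statements and numbering attributed to GK are those of the November 2023 version, arXiv:2311.03950. We have not been able to compare it with the text of the journal version.} Their Theorem~2 gives a stable partition with as many coalitions of size $\theta$ as possible. Their main results assert that certain algorithms find such a partition: under CEA for $\theta=2$ (their Theorem~3), under CEA for general $\theta$ (their Theorem~4), and under CEL (their Theorem~5). The proofs take five appendices and ten lemmas, and the existence proof also relies on the theory of \citet{GI}.\smallskip

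We prove GK's Theorems~2, 3, and 5 at full strength and without using any of these results (our Theorems~\ref{thm:size}, \ref{thm:two}, and \ref{thm:CEL}). \emph{GK's Theorem~4 cannot be proved as stated, because it is false.} Section~\ref{sec:example} gives a counterexample with four agents, and Proposition~\ref{prop:fail} gives one for every $\theta\geq3$ and every $\alpha\in(0,1)$. We prove instead that the statement holds for every $\theta$ once one parameter in the algorithm is replaced (Theorem~\ref{thm:CEA} and Proposition~\ref{prop:same}). The corrected algorithm uses the same data and builds coalitions of the same form. We know of no earlier correction or shorter proof.\smallskip

All four theorems rest on one test (Lemma~\ref{lem:test}). Let the rule divide some amount among \emph{all} agents, and call an agent's payoff minus $\alpha$ times her claim her subsidy. If the $\theta$ smallest subsidies add up to zero, then the agents who receive them form a coalition that is best for each of them. Since all coalitions are compared with a single allocation, we need no analysis of preference cycles, no exchange of members one at a time, and no case analysis of blocking coalitions.\smallskip

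Several ingredients come from earlier work. Building a stable partition by repeatedly removing a best coalition is due to \citet{FS} and \citet{BKS}. The link between consistency and stability is developed by \citet{Pycia}, \citet{GI}, and \citet{AGIM}. The last paper obtains existence without assuming continuity, and its Lemma~1 contains two facts that we reprove: monotonicity implies continuity in the endowment, and together with consistency it makes payoffs in nested coalitions comparable. From GK we take the accounting in subsidies, the coalitions made of lowest and highest claimants, and the threshold $(1-\alpha)c_i+\alpha c_j$. Locating an optimum at the zero of a parametrized minimum is familiar from fractional programming \citep{Dinkelbach}. What we add is the test, an explicit solution of it for CEA, and the counterexamples.\smallskip

Section~\ref{sec:model} presents the example and the model. Section~\ref{sec:prelim} proves the test and states the existence theorem. Sections~\ref{sec:CEA} and \ref{sec:CEL} treat CEA and CEL, and Section~\ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

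\section{The Model}\label{sec:model}

\subsection{An example}\label{sec:example}

Four researchers have claims $c=(20,28,30,74)$. A team of at least $\theta=3$ researchers receives half of its total claim. It divides this amount by CEA, that is, equally except that nobody gets more than her claim. Table~\ref{tab} lists all funded teams.

\begin{table}[ht]
\centering\small
\begin{tabular}{c||c|c|c|c|c}
Coalition & $\{1,2,3\}$ & $\{1,2,4\}$ & $\{1,3,4\}$ & $\{2,3,4\}$ & $\{1,2,3,4\}$\\ \hline\hline
Endowment & $39$ & $61$ & $62$ & $66$ & $76$\\
Payoffs & $(13,13,13)$ & $(20,20.5,20.5)$ & $(20,21,21)$ & $(22,22,22)$ & $(19,19,19,19)$
\end{tabular}
\caption{Endowments and CEA payoffs.}\label{tab}
\end{table}

Researchers $2$, $3$, and $4$ each strictly prefer $\{2,3,4\}$ to every other team. Hence the only stable partition is $\{\{2,3,4\},\{1\}\}$. GK's algorithm, however, starts from researcher~$4$ and gives her the best partner for a team of \emph{two}, who is researcher~$1$. It never revises this choice and returns $\{\{1,3,4\},\{2\}\}$. We trace its steps in Example~\ref{ex:fail}.

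\subsection{Claims problems and rules}

Let $N=\{1,\dots,n\}$ be the set of agents, with claims $0<c_1\leq\dots\leq c_n$. A \textbf{coalition} is a non-empty subset of $N$. For a vector $x$ and a coalition $S$, write $x_S=(x_i)_{i\in S}$ and $x^S=\sum_{i\in S}x_i$. A \textbf{rule} $F$ assigns to each coalition $S$ and each amount $t\in[0,c^S]$ a vector $F(c_S,t)$ with $0\leq F(c_S,t)\leq c_S$ whose coordinates add up to $t$. We call any such vector an \textbf{$\bm F$-allocation of $\bm S$}. We use two properties.\medskip

\noindent\textbf{Resource monotonicity.} If $0\leq t\leq t'\leq c^S$, then $F(c_S,t)\leq F(c_S,t')$.\medskip

\noindent\textbf{Consistency.} If $x$ is an $F$-allocation of $S$ and $T\subseteq S$, then $F(c_T,x^T)=x_T$.\medskip

The \textbf{constrained equal awards rule} pays agent $i$ the amount $\min\{c_i,\lambda\}$, and the \textbf{constrained equal losses rule} pays her $\max\{0,c_i-\lambda\}$. In both cases the \textbf{parameter} $\lambda\geq0$ is chosen so that the payoffs add up to $t$. Conversely, every $\lambda\geq 0$ defines a CEA-allocation and a CEL-allocation of any coalition. Both rules are resource monotonic, because all payoffs move in the same direction with $\lambda$. Both are consistent, because a subcoalition can keep the same $\lambda$.

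\subsection{The induced coalition formation problem}

Fix $\alpha\in(0,1)$ and $\theta\in\{1,\dots,n\}$. In the \textbf{$\bm\theta$-minimal proportional generalized claims problem}, coalition $S$ has the endowment
\[
E_S=\alpha c^S\ \text{ if }|S|\geq\theta,\qquad E_S=0\ \text{ if }|S|<\theta .
\]
Agent $i$ ranks the coalitions $S\ni i$ by her payoff $F_i(c_S,E_S)$. A coalition \textbf{blocks} a partition of $N$ if it pays each of its members strictly more than her coalition in the partition does. A partition is \textbf{stable} if no coalition blocks it. Following \citet{BKS}, $S\subseteq M$ is a \textbf{top coalition of $\bm M$} if $F_i(c_S,E_S)\geq F_i(c_T,E_T)$ for all $T\subseteq M$ and all $i\in S\cap T$.

\section{Preliminary results}\label{sec:prelim}

All algorithms in GK and in this paper follow the same scheme.\medskip

\noindent\textbf{Removal scheme}\smallskip

\noindent\textbf{Step $\bm k$ ($\bm{k\geq1}$).} Let $N_k$ be the set of agents not yet assigned, so $N_1=N$. If $|N_k|\leq\theta$, set $S_k:=N_k$ and stop. Otherwise, \emph{select} $S_k\subseteq N_k$ with $|S_k|=\theta$ and go to Step $k+1$.\smallskip

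\noindent\textbf{Output:} The partition $\{S_1,\dots,S_l\}$.\medskip

To specify an algorithm, it suffices to say which coalition it selects from a set $M$ of $m>\theta$ agents. When doing so, we relabel the members of $M$ as $1,\dots,m$, preserving their order. Our first lemma is the standard top coalition argument.

\begin{lemma}\label{lem:removal}
If each selected $S_k$ is a top coalition of $N_k$, then the output is stable.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Given a coalition $T$, let $k$ be the first index with $T\cap S_k\neq\emptyset$. Then $T\subseteq N_k$. If $k<l$, the agents in $T\cap S_k$ do not gain in $T$. If $k=l$, then either $T=S_l$, or $|T|<\theta$ and $T$ pays nothing. So $T$ does not block.
\end{proof}

Given an $F$-allocation $x$ of $M$, the \textbf{subsidy} of agent $i\in M$ is $s_i:=x_i-\alpha c_i$. It may be negative.

\begin{lemma}[\textbf{Subsidy test}]\label{lem:test}
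Let $F$ be resource monotonic and consistent, and let $x$ be an $F$-allocation of $M$. Suppose that $s^T\geq0$ for all $T\subseteq M$ of size $\theta$, with equality for $T=S$. Then $S$ is a top coalition of $M$.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Every coalition $T\subseteq M$ satisfies $E_T\leq x^T$. This is clear if $|T|<\theta$. Otherwise, the average subsidy in $T$ is at least the average of its $\theta$ smallest subsidies, so $x^T-E_T=s^T\geq0$. By resource monotonicity and consistency,
\[
F(c_T,E_T)\leq F(c_T,x^T)=x_T .
\]
For $T=S$ this is an equality, because $E_S=x^S$. Thus each $i\in S$ receives $x_i$ in $S$ and at most $x_i$ in any other coalition within $M$.
\end{proof}

By the intermediate value theorem, some allocation always passes the test. This gives GK's existence theorem, and their assumption of continuity is not needed.

\begin{theorem}[GK, Theorem~2]\label{thm:size}
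Let $F$ be resource monotonic and consistent. Then some stable partition consists of $\lfloor n/\theta\rfloor$ coalitions of size $\theta$ and, if $\theta$ does not divide $n$, one smaller coalition.
\end{theorem}

The proof is in Appendix~\ref{app:size}. For CEA and CEL, we now write down an allocation that passes the test.

\section{Stability under the constrained equal awards rule}\label{sec:CEA}

\subsection[The case of pairs]{The case $\bm{\theta=2}$}

\noindent\textbf{GK's CEA algorithm.} From $M$, select $\{m-1,m\}$ if
\[
\alpha\leq\delta:=\frac{2c_1}{2c_1-c_{m-1}+c_m},
\]
and select $\{1,m\}$ otherwise.

\begin{theorem}[GK, Theorem~3]\label{thm:two}
For $\theta=2$, GK's CEA algorithm returns a stable partition under CEA.
\end{theorem}

We obtain this in Appendix~\ref{app:CEA} as a special case of Theorem~\ref{thm:CEA} below.

\subsection{The general case}

For a coalition $U$, let $\lambda_U$ be the CEA parameter when $U$ divides $\alpha c^U$.\footnote{As in GK's Example~2 and Appendix~D, the amount $\alpha c^U$ is used even if $|U|<\theta$. Using a zero endowment instead does not save their Theorem~4. For $c=(1,1,1,10,100)$, $\alpha=\frac12$, and $\theta=3$, the output would then be $\{\{1,4,5\},\{2,3\}\}$. It is blocked by $\{2,3,5\}$, whose payoffs rise from $(0,0,44.5)$ to $(1,1,49)$.}\medskip

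\noindent\textbf{GK's $\bm\theta$-CEA algorithm.} Start with $U=\{m\}$. While $|U|<\theta$, let $i=\min(M\setminus U)$ and $j=\max(M\setminus U)$. Add $j$ to $U$ if
\begin{equation}\label{eq:GK}
\lambda_{U\cup\{j\}}\leq(1-\alpha)c_i+\alpha c_j ,
\end{equation}
and add $i$ otherwise. Select the final $U$.\medskip

GK's Theorem~4 asserts that the resulting partition is always stable. For $\theta=2$ this is Theorem~\ref{thm:two}, since the two algorithms then coincide (Appendix~\ref{app:CEA}). For larger $\theta$ it is false.

\begin{example}[\textbf{An unstable output}]\label{ex:fail}
Let $c=(20,28,30,74)$, $\alpha=\frac12$, and $\theta=3$. First, $\lambda_{\{3,4\}}=26>25=\frac12(c_1+c_3)$, so agent~$1$ joins agent~$4$. Next, $\lambda_{\{1,3,4\}}=21\leq29=\frac12(c_2+c_3)$, so agent~$3$ is added. The output $\{\{1,3,4\},\{2\}\}$ pays $(0,21,21)$ to agents $2,3,4$. They block it, since together they obtain $(22,22,22)$.\hfill$\diamond$
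\end{example}

\begin{proposition}\label{prop:fail}
For every $\theta\geq3$ and every $\alpha\in(0,1)$, there is a problem with $\theta+1$ agents for which GK's $\theta$-CEA algorithm returns an unstable partition.
\end{proposition}

The proof is in Appendix~\ref{app:fail}. GK's argument breaks down in their Appendix~E, Part~4, Case~3, which takes the agent added last to have the largest subsidy in the selected coalition. In Example~\ref{ex:fail}, agent~$3$ is added last and has subsidy $21-15=6$, while agent~$1$ has subsidy $20-10=10$.\medskip

The trouble is that the parameter in \eqref{eq:GK} changes as the coalition grows, so an early choice can turn out to be wrong. The remedy is to compute the final parameter first. Think of the coalition as having $\theta$ seats. Seat $r$ has two candidates, agent $r$ and agent $\bar r:=m-\theta+r$.\medskip

\noindent\textbf{Corrected $\bm\theta$-CEA algorithm.} For $r=1,\dots,\theta$, let $b_r:=(1-\alpha)c_r+\alpha c_{\bar r}$. Let $\lambda^*$ solve
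\begin{equation}\label{eq:star}
\sum_{r=1}^{\theta}\min\{b_r,\lambda^*\}=\alpha\sum_{r=1}^{\theta}c_{\bar r}.
\end{equation}
Give seat $r$ to agent $r$ if $b_r<\lambda^*$, and to agent $\bar r$ otherwise. Select the seat holders.\medskip

Solving \eqref{eq:star} is one CEA computation, with claims $b_1\leq\dots\leq b_\theta$. The right-hand side lies strictly between $0$ and $\sum_r b_r$, so there is a unique solution, and $0<\lambda^*<b_\theta$. If $p\leq\theta-1$ denotes the number of seats with $b_r<\lambda^*$, the selected coalition is
\begin{equation}\label{eq:S}
S=\{1,\dots,p\}\cup\{m-\theta+p+1,\dots,m\}.
\end{equation}
It consists of $p$ lowest and $\theta-p$ highest claimants, and so has exactly $\theta$ members.

\begin{theorem}[GK, Theorem~4, corrected]\label{thm:CEA}
For every $\theta$, the corrected $\theta$-CEA algorithm returns a stable partition under CEA.
\end{theorem}

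The idea of the proof, given in Appendix~\ref{app:CEA}, is that the $r$th member of any coalition of size $\theta$ lies between agents $r$ and $\bar r$. This bounds her subsidy from below. The holder of seat $r$ attains the bound, and \eqref{eq:star} says that the bounds add up to zero.\medskip

The next result, also proved in Appendix~\ref{app:CEA}, shows how little has changed. It is not needed for stability.

\begin{proposition}\label{prop:same}
If $\lambda_{U\cup\{j\}}$ is replaced by $\lambda^*$ in \eqref{eq:GK}, then GK's $\theta$-CEA algorithm selects the coalition \eqref{eq:S}.
\end{proposition}

\begin{example}[\textbf{Corrected 3-CEA algorithm}]
In Example~\ref{ex:fail}, we have $b=(24,29,52)$ and the right-hand side of \eqref{eq:star} is $66$. So $\lambda^*=22$, $p=0$, and $\{2,3,4\}$ is selected.

In GK's Example~2, $c=(2,6,22,30,34,38,46)$ and $\alpha=\frac12$. Step~1 has $b=(18,22,34)$ and $\lambda^*=20.5$, and selects $\{1,6,7\}$. Step~2 has $b=(14,26,32)$ and $\lambda^*=14.5$, and selects $\{2,4,5\}$. Here the two algorithms agree.\hfill$\diamond$
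\end{example}

\section{Stability under the constrained equal losses rule}\label{sec:CEL}

\noindent\textbf{GK's $\bm\theta$-CEL algorithm.} From $M$, select $\{1,\dots,\theta\}$.

\begin{theorem}[GK, Theorem~5]\label{thm:CEL}
For every $\theta$, GK's $\theta$-CEL algorithm returns a stable partition under CEL.
\end{theorem}

The proof, in Appendix~\ref{app:CEL}, applies the selected coalition's own parameter to all agents. No outsider then has a smaller subsidy than a member.

\begin{example}[\textbf{3-CEL algorithm}]
For $c=(20,28,30,74)$ and $\alpha=\frac12$, coalition $\{1,2,3\}$ has CEL parameter $13$. This parameter gives $x=(7,15,17,61)$ and $s=(-3,1,2,24)$. The three smallest subsidies add up to zero, so $\{1,2,3\}$ is a top coalition.\hfill$\diamond$
\end{example}

\section{Conclusion}\label{sec:conclusion}

For any resource monotonic and consistent rule, a stable partition is obtained by adjusting a common allocation until the $\theta$ smallest subsidies balance, removing the agents who receive them, and repeating. Under CEL these are the lowest claimants. Under CEA they come from the two ends of the claims order, as GK predicted. For $\theta\geq3$, however, the number taken from each end must be decided with the final coalition size in view.

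\appendix
\section*{Appendix}

By Lemma~\ref{lem:removal}, each theorem follows once we show that the coalition selected from a set $M$ of $m>\theta$ agents is a top coalition of $M$.

\section{Proof of Theorem~\ref{thm:size}}\label{app:size}

\begin{proof}[\textbf{Proof}]
For $t\in[0,c^M]$, let $x(t):=F(c_M,t)$. The coordinates of $x(t)$ are non-decreasing in $t$ and add up to $t$. So $0\leq x_i(t')-x_i(t)\leq t'-t$ for $t\leq t'$, and $x$ is continuous. Hence
\[
h(t):=\min_{T\subseteq M,\ |T|=\theta}\ \sum_{i\in T}\bigl(x_i(t)-\alpha c_i\bigr)
\]
is continuous. Since $x(0)=0$ and $x(c^M)=c_M$, we have $h(0)<0<h(c^M)$. Take $t$ with $h(t)=0$ and select a coalition that attains the minimum. By Lemma~\ref{lem:test}, it is a top coalition of $M$. The removal scheme produces the stated coalition sizes.
\end{proof}

\section{Proofs for the constrained equal awards rule}\label{app:CEA}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:CEA}}]
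Consider the CEA-allocation $x_i=\min\{c_i,\lambda^*\}$ of $M$. Its subsidies are
\[
s_i=\min\{(1-\alpha)c_i,\ \lambda^*-\alpha c_i\}.
\]
For each seat $r$, let
\[
\sigma_r:=\min\{(1-\alpha)c_r,\ \lambda^*-\alpha c_{\bar r}\}=\min\{b_r,\lambda^*\}-\alpha c_{\bar r}.
\]
By \eqref{eq:star}, $\sum_r\sigma_r=0$.

Let $T=\{i_1<\dots<i_\theta\}\subseteq M$. Then $r\leq i_r\leq\bar r$, so $c_r\leq c_{i_r}\leq c_{\bar r}$ and therefore $s_{i_r}\geq\sigma_r$. Summing over $r$ gives $s^T\geq0$.

Now consider the selected coalition $S$. If $b_r<\lambda^*$, seat $r$ is held by agent $r$, and $s_r\leq(1-\alpha)c_r=\sigma_r$. Otherwise it is held by agent $\bar r$, and $s_{\bar r}\leq\lambda^*-\alpha c_{\bar r}=\sigma_r$. Summing gives $s^S\leq0$, hence $s^S=0$. By Lemma~\ref{lem:test}, $S$ is a top coalition of $M$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:two}}]
For $\theta=2$, the corrected algorithm selects $\{m-1,m\}$ if $\lambda^*\leq b_1$, and $\{1,m\}$ otherwise. The left-hand side of \eqref{eq:star} is strictly increasing on $[0,b_2]$ and takes the value $2b_1$ at $b_1=(1-\alpha)c_1+\alpha c_{m-1}$. Thus
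\[
\lambda^*\leq b_1\iff\alpha(c_{m-1}+c_m)\leq2b_1\iff\alpha\leq\delta .
\]
So the corrected algorithm is GK's CEA algorithm, and Theorem~\ref{thm:CEA} applies.
\end{proof}

Since $b_1\leq c_{m-1}$, the middle inequality is also equivalent to $\lambda_{\{m-1,m\}}\leq b_1$, which is \eqref{eq:GK}. Hence all three algorithms coincide for $\theta=2$.

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:same}}]
At each stage, $U$ consists of the first $u$ and the last $v$ agents of $M$, and the candidates are $i=u+1$ and $j=m-v$. We show that $u\leq p$ and $v\leq\theta-p$ throughout. This holds at the start, where $u=0$ and $v=1$. Suppose it holds at a stage with $u+v<\theta$. Only a bound that is already attained could be violated next.
\begin{itemize}[nosep]
\item If $u=p$, then $i=p+1$ and $j\geq m-\theta+p+1$. So $(1-\alpha)c_i+\alpha c_j\geq b_{p+1}\geq\lambda^*$, and $j$ is added.
\item If $v=\theta-p$, then $i\leq p$ and $j=m-\theta+p$. So $(1-\alpha)c_i+\alpha c_j\leq b_p<\lambda^*$, and $i$ is added.
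\end{itemize}
Both bounds are therefore preserved. When $u+v=\theta$, both are equalities.
\end{proof}

\section{Proof of Proposition~\ref{prop:fail}}\label{app:fail}

\begin{proof}[\textbf{Proof}]
Let $n=\theta+1$, $a=6/(1-\alpha)$, and
\[
c_1=\frac{5}{1-\alpha},\qquad c_2=\dots=c_\theta=\frac{a}{\alpha},\qquad c_n=\frac{a+12}{\alpha}.
\]
Then $c_1<a$ and $c_2=a+6/\alpha>a+6$. So at any CEA parameter in $[a,a+6]$, agent~$1$ receives her claim and every other agent receives the parameter.

The pair $\{\theta,n\}$ divides $2a+12$, so $\lambda_{\{\theta,n\}}=a+6>a+5=(1-\alpha)c_1+\alpha c_\theta$. Hence agent~$1$ is added first, and the output is $\{N\setminus\{j\},\{j\}\}$ for some $j\in\{2,\dots,\theta\}$. Coalition $N\setminus\{j\}$ has endowment $\alpha c_1+(\theta-1)a+12$. Paying $c_1$ to agent~$1$ leaves $(\theta-1)a+7$, so each other member receives $a+7/(\theta-1)$. Agent $j$ receives nothing.

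Coalition $N\setminus\{1\}$ has endowment $\theta a+12$ and pays each member $a+12/\theta$. For $\theta\geq3$ we have $12/\theta>7/(\theta-1)$, so this coalition blocks.
\end{proof}

\section{Proof of Theorem~\ref{thm:CEL}}\label{app:CEL}

\begin{proof}[\textbf{Proof}]
Let $S=\{1,\dots,\theta\}$, and let $\lambda$ be the CEL parameter when $S$ divides $E_S$. Consider the CEL-allocation $x_i=\max\{0,c_i-\lambda\}$ of $M$. By the choice of $\lambda$, $s^S=0$. Let $k\in S$ have the largest subsidy in $S$. Then $s_k\geq0$, so $x_k>0$ and $s_k=(1-\alpha)c_k-\lambda$. Every $j\in M\setminus S$ has $c_j\geq c_k$, and hence
\[
s_j\geq(1-\alpha)c_j-\lambda\geq s_k .
\]
Thus the members of $S$ have the $\theta$ smallest subsidies, and $s^T\geq s^S=0$ for every $T\subseteq M$ of size $\theta$. By Lemma~\ref{lem:test}, $S$ is a top coalition of $M$.
\end{proof}

\end{document}
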